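# A short proof of Waldhauser's theorem on minimal clones with weakly abelian representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldhauser proved that a minimal clone with a nontrivial weakly abelian representation has a nontrivial abelian representation, and that all its representations are weakly abelian. We give a short proof, which also determines the clones in question. It uses no earlier classification of minimal clones, no structure theory of distributive groupoids, and no finiteness assumption.

## 1. Introduction

A clone $C$ is *minimal* if it contains a non-projection and is generated by each of its non-projections. A *representation* of $C$ is a homomorphism from $C$ to the clone of all operations on a nonempty set. We regard representations as algebras. They form a variety, and $C$ is the clone of its countably generated free algebra. A representation is *trivial* if every member of $C$ acts on it as a projection.

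For an algebra $G$, let $M(G)$ be the set of matrices
$$\begin{pmatrix} t(\mathbf a,\mathbf c)&t(\mathbf a,\mathbf d)\\ t(\mathbf b,\mathbf c)&t(\mathbf b,\mathbf d)\end{pmatrix},$$
where $t$ is a term and $\mathbf a,\mathbf b,\mathbf c,\mathbf d$ are tuples from $G$. Polynomials give the same set, since constants can be appended to $\mathbf a$ and $\mathbf b$. The set is closed under transposition and under swapping rows or columns. The algebra $G$ is

- *abelian* if, whenever one row of such a matrix is constant, so is the other;
- *weakly abelian* if, whenever three entries of such a matrix are equal, all four are.

In a groupoid, unbracketed products associate to the left, and $xy^n$ means $x$ multiplied on the right by $y$, $n$ times. Płonka's *$p$-cyclic groupoids* [10] are defined by
$$xx=x,\qquad x(yz)=xy,\qquad xyz=xzy,\qquad xy^p=x.$$
A *rectangular band* is an idempotent semigroup satisfying $xyz=xz$.

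**Theorem** (Waldhauser [14, Theorems 5.1 and 5.3]). *Let $C$ be a minimal clone with a nontrivial weakly abelian representation. Then:*

*(a) $C$ has a nontrivial abelian representation.*

*(b) Every representation of $C$ is weakly abelian.*

*(c) $C$ is generated by a unary operation, or is the clone of a rectangular band, a $p$-cyclic groupoid, or an affine space over $\mathbb F_p$, for some prime $p$.*

A groupoid and its dual have the same clone, so duals need not be listed.

### Previous work

Kearnes [5] classified the minimal clones with a nontrivial abelian representation. The only proof of the Theorem that I know of is the original one in [14]. The later accounts [2, 12] refer to Waldhauser for the result, and Brady's coarse classification [2] concerns finite algebras. The original proof depends on:

1. Rosenberg's five types of minimal clones [11];
2. Kearnes's classification and his faithfulness theorem [5];
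3. the Kearnes–Szendrei classification of entropic minimal clones [6];
4. the Kepka–Němec theorem that distributive groupoids are trimedial [8].

On top of these, its binary case takes sixteen lemmas and theorems. Much of the work is a case analysis of whether the relation $ab=a$ is symmetric, transitive or a congruence, and of the possible quotients.

### What is new

The statement is Waldhauser's, and the contribution here is the proof. It uses none of the results 1–4 and avoids that case analysis.

The new argument is in Lemmas 2 and 6. Apart from rectangular bands, and up to duality, we may assume that the two-element right zero semigroup is not a representation. Weak abelianness then gives the abelian condition *up to one left translation*. Factoring out the kernels of products of left translations therefore gives an abelian algebra. This quotient collapses to a point only if some generator satisfies $x(xy)=x$, which is the $p$-cyclic case.

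The remaining lemmas are short calculations, several of them adapted from earlier work and credited where they occur. All are proved here, so we also reprove that a minimal clone with a nontrivial abelian representation is on the list (c). Beyond elementary algebra we use one textbook fact: *a field that is finitely generated as a ring is finite* [1, Chapter 7, Exercise 6].

## 2. Tools

The following principle is due to Kearnes [5] and Lévai–Pálfy [9].

**(P)** *If a member $t$ of a minimal clone $C$ acts as the $i$-th projection on some nontrivial representation, then $t$ is the $i$-th projection in $C$.*

Indeed, $t$ cannot generate $C$, since the representation is nontrivial. So $t$ is a projection, and a set with at least two elements distinguishes the projections.

We use the following immediate facts without comment.

- Both abelian properties pass to subalgebras, products and term reducts.
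- $M(G)$ contains all matrices with equal rows or equal columns. It is closed under applying the operations of $G$ entrywise (give the terms disjoint variables).
- A homomorphism $G\to H$ maps $M(G)$ into $M(H)$, and onto $M(H)$ if it is surjective.
- If every term of $G$ depends on at most one variable, then every matrix in $M(G)$ has equal rows or equal columns. Hence $G$ is abelian.

In displayed matrices, underlined arguments depend only on the column, and the others only on the row. For example, in any idempotent groupoid $G$,
$$\begin{pmatrix}(x\underline y)(\underline xy)&(x\underline x)(\underline yy)\\ (x\underline y)(\underline xz)&(x\underline x)(\underline yz)\end{pmatrix}
=\begin{pmatrix}xy&xy\\ (xy)(xz)&x(yz)\end{pmatrix}\in M(G).\tag{1}$$

Write $\mathbf 2_\ell$ and $\mathbf 2_r$ for the two-element groupoids with $xy=x$ and $xy=y$, respectively.

**Lemma 1** (cf. [14, Lemmas 3.1 and 4.1]). *Let $G$ be an idempotent weakly abelian groupoid and $c\in G$. Then $S=\{u:cu=c\}$ is a subgroupoid. For $u,v\in S$, we have $uv=c$ if and only if $u=c$.*

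*Proof.* Let $u,v\in S$. Matrix (1) with $(x,y,z)=(c,u,v)$ has three entries $c$, so $c(uv)=c$. If $uv=c$, then
$$\begin{pmatrix}c\underline u&c\underline v\\ u\underline u&u\underline v\end{pmatrix}=\begin{pmatrix}c&c\\ u&c\end{pmatrix}$$
gives $u=c$. The converse holds by the definition of $S$. ∎

**Lemma 2.** *Let $G$ be an idempotent weakly abelian groupoid, no subgroupoid of which maps homomorphically onto $\mathbf 2_r$. Then:*

*(i) $ab=b$ implies $a=b$.*

*(ii) If $\left(\begin{smallmatrix}r&r\\u&v\end{smallmatrix}\right)\in M(G)$ and $u\in rG$, then $u=v$.*

*(iii) Every left translation $L_a\colon u\mapsto au$ is an endomorphism.*

*Proof.* (i) By the mirror image of Lemma 1, the indicator function of $\{b\}$ is a homomorphism from the subgroupoid $\{u:ub=b\}$ to $\mathbf 2_r$. It is not onto, so this subgroupoid is $\{b\}$.

(ii) Write $u=rs$. Multiply the given matrix entrywise on the right by $\left(\begin{smallmatrix}s&s\\u&u\end{smallmatrix}\right)$. The result is $\left(\begin{smallmatrix}u&u\\u&vu\end{smallmatrix}\right)\in M(G)$. Hence $vu=u$, and $v=u$ by (i).

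(iii) Apply (ii) to matrix (1). ∎

## 3. Recognizing the three idempotent clones

In Sections 3 and 4, $C$ is an idempotent minimal clone and $A$ is a nontrivial weakly abelian representation. Let $F\le A^{A^2}$ be the algebra of binary term operations of $A$. It is a weakly abelian representation, generated by the two projections $x\ne y$.

**Lemma 3.** *Suppose that $C$ has a binary generator for which both $\mathbf 2_\ell$ and $\mathbf 2_r$ are representations. Then all representations are rectangular bands and are abelian.*

*Proof.* The representation $\mathbf 2_\ell\times\mathbf 2_r$ is nontrivial. In it, a term that begins and ends with the same variable equals that variable. By (P), the same holds in $C$. In particular, $(uv)(wu)=u$. If a term $t$ begins with $x$ and ends with $z$, then also $tx=x$ and $zt=z$, so
$$t=(tx)(zt)=xz.$$
Thus every representation $G$ is a rectangular band. For fixed $e\in G$, the map $u\mapsto(ue,eu)$ embeds $G$ in the product of the trivial groupoids $Ge$ and $eG$. So $G$ is abelian. ∎

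The next proof condenses and adapts [14, Lemmas 4.3, 4.4 and 5.2], which draw in part on [6].

**Lemma 4.** *Suppose that $C$ has a binary generator satisfying $x(xy)=x$. Then, for some prime $p$, all representations are $p$-cyclic groupoids and are weakly abelian. Moreover, $F$ is nontrivial and abelian.*

*Proof.* We first establish the $p$-cyclic laws in $A$. With $t=x(yz)$, the matrix
$$\begin{pmatrix}t(t\underline z)&t(t\underline y)\\ x(y\underline z)&x(y\underline y)\end{pmatrix}=\begin{pmatrix}t&t\\ t&xy\end{pmatrix}$$
gives $x(yz)=xy$. Hence a right factor may be replaced by its leftmost variable. In particular, $sx=ss=s$ for any term $s$ beginning with $x$. Now
$$\begin{pmatrix}xy\underline xx\underline z&xy\underline zx\underline x\\ xx\underline xy\underline z&xx\underline zy\underline x\end{pmatrix}=\begin{pmatrix}xyz&xyz\\ xyz&xzy\end{pmatrix}$$
gives $xyz=xzy$.

In $F$ we have
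$$(xy^i)(xy^j)=xy^i,\qquad (xy^i)(yx^j)=xy^{i+1}\qquad(i,j\ge0),\tag{2}$$
and the same with $x,y$ interchanged. Also $xy^i\ne yx^j$, because $L_x$ sends these to the distinct elements $x$ and $xy$. We claim that, for every $d\ge1$,
$$xy^d=x\quad\text{or}\quad xy=xy^{dk}\ \text{ for some }k\ge1.\tag{3}$$
Indeed, if $xy^d\ne x$, then the operation $(u,v)\mapsto uv^d$ is not a projection, so it generates $C$. By (2) it preserves $\{xy^{dk},yx^{dk}:k\ge0\}$. This set therefore contains $xy$, proving (3).

Taking $d=2$ in (3) gives $xy^{n+1}=xy$ for some $n\ge1$, and hence $xy^{2n}=xy^n$. Then
$$\begin{pmatrix}xy^n\underline y^n&xy^n\underline x^n\\ xx^n\underline y^n&xx^n\underline x^n\end{pmatrix}=\begin{pmatrix}xy^n&xy^n\\ xy^n&x\end{pmatrix}$$
gives $xy^n=x$. Take the least $n\ge1$ with $xy^n=x$. Then $n>1$, and $xy^i=xy^j$ exactly when $i\equiv j\pmod n$. For a prime $p\mid n$ we never have $pk\equiv1\pmod n$. So (3) gives $xy^p=x$, and $n=p$.

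Thus $A$ satisfies
$$xy^p=x,\qquad x(yz)y^{p-1}=x,\qquad xyzy^{p-1}z^{p-1}=x.$$
By (P), so does $C$. Multiply the second identity on the right by $y$, and the third by $z$ and then $y$. This shows that every representation is $p$-cyclic.

In a $p$-cyclic groupoid $G$, right translations are commuting permutations, and every term is a left-associated product of variables. After transposing if necessary, the leftmost variable of the term defining a matrix in $M(G)$ depends only on the row. The matrix then has the form $\left(\begin{smallmatrix}\gamma(u)&\delta(u)\\ \gamma(v)&\delta(v)\end{smallmatrix}\right)$ with permutations $\gamma,\delta$. If three entries agree, some column is constant, so $u=v$ and all four agree. Hence $G$ is weakly abelian.

Finally, by (2), the map $xy^i\mapsto ip$, $yx^i\mapsto1-ip$ embeds $F$ in $\mathbb Z/p^2$ with the operation $(u,v)\mapsto u+p(v-u)$. This operation is linear, so $F$ is abelian. It is nontrivial because $xy\notin\{x,y\}$. ∎

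We will twice use the Eckmann–Hilton observation. If $+$ has a neutral element $0$ and satisfies the *medial law*
$$(u+v)+(w+z)=(u+w)+(v+z),$$
then it is commutative (put $u=z=0$) and associative (put $w=0$).

A *Mal'cev operation* is one satisfying $m(x,y,y)=x=m(y,y,x)$. The next proof adapts the standard argument that abelian Mal'cev algebras are affine (see [3]).

**Lemma 5.** *If $C$ contains a Mal'cev operation $m$, then all representations are affine spaces over one prime field $\mathbb F_p$. In particular, they are abelian.*

*Proof.* The operation $m$ is not a projection, so it generates $C$. For triples $\mathbf x,\mathbf y,\mathbf z$ put
$$U=m\bigl(m(x_1,y_1,z_1),m(x_2,y_2,z_2),m(x_3,y_3,z_3)\bigr),\qquad V=m\bigl(m(\mathbf x),m(\mathbf y),m(\mathbf z)\bigr).$$
If we replace $\mathbf x$, or $\mathbf z$, or both by $\mathbf y$, then $U=V$, and so $m(U,V,w)=w$. These are three entries of a matrix in $M(A)$. Hence $m(U,V,w)=w$ holds identically in $A$, and by (P) in $C$. Putting $w=V$ gives $U=V$.

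In any representation, fix an element $0$ and define $u+v=m(u,0,v)$. Then $0$ is neutral. Apply $U=V$ to the rows of the arrays
$$\begin{pmatrix}u&0&v\\0&0&0\\w&0&z\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}u&v&w\\0&v&v\\0&0&v\end{pmatrix}.$$
The first gives the medial law for $+$. The second gives $m(u,v,w)+v=u+w$, which supplies inverses when $u=w=0$. So $+$ is an abelian group operation and $m(u,v,w)=u-v+w$.

A nonzero cyclic subgroup of $A$ maps onto $\mathbb Z/p$ for some prime $p$, so $\mathbb Z/p$ is a nontrivial representation. Starting from $x$ and applying $u\mapsto m(u,x,y)$ $p$ times gives the term $x+p(y-x)$. It equals $x$ in $\mathbb Z/p$, hence in every representation by (P). All our groups are therefore $\mathbb F_p$-spaces, on which $m$ generates exactly the affine combinations. ∎

## 4. The remaining binary case

**Lemma 6.** *Suppose that $C$ has a binary generator for which $\mathbf 2_r$ is not a representation. Suppose also that no binary generator $*$ of $C$ satisfies $x*(x*y)=x$. Then $C$ has a cancellative abelian representation with at least two elements.*

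*Proof.* Lemma 2 applies to every weakly abelian representation, and in particular to $F$. So the monoid $T$ generated by the left translations of $F$ consists of endomorphisms. For $\sigma\in T$ and $\tau=L_{a_1}\cdots L_{a_n}$, we have the usual relation for left distributive groupoids (see [7] for their theory):
$$\sigma\tau=L_{\sigma(a_1)}\cdots L_{\sigma(a_n)}\,\sigma.$$
It shows that $\ker(\sigma\tau)$ contains $\ker\sigma$ as well as $\ker\tau$. Hence
$$\theta=\bigcup_{\tau\in T}\ker\tau$$
is a directed union of congruences, and so is a congruence. Put $B=F/\theta$.

*$B$ is abelian.* A matrix in $M(B)$ with constant top row lifts to a matrix $\left(\begin{smallmatrix}r&r'\\u&v\end{smallmatrix}\right)\in M(F)$ with $\tau(r)=\tau(r')=s$ for some $\tau\in T$ and $s\in F$. Applying the endomorphism $L_s\tau$ gives
$$\begin{pmatrix}s&s\\ s\,\tau(u)&s\,\tau(v)\end{pmatrix}\in M(F).$$
By Lemma 2(ii), $L_s\tau(u)=L_s\tau(v)$. So $u\mathrel\theta v$.

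*$B$ is cancellative.* If $\tau(au)=\tau(av)$, then $(u,v)\in\ker(\tau L_a)\subseteq\theta$. This is left cancellation. If $ua=va$ in $B$, then $uv=vv=v$ because $B$ is abelian. So $u=v$ by Lemma 2(i).

*$B$ has at least two elements.* Otherwise $\tau(x)=\tau(y)=c$ for some $\tau=L_{a_1}\cdots L_{a_n}$. Since $x,y$ generate $F$ and $cc=c$, the endomorphism $\tau$ is constant. Define the term operation $u\circ v=L_u^n(v)$. For each $u\in F$, the term $z_1(z_2(\cdots(z_nw)))$ gives
$$\begin{pmatrix}\tau(\underline c)&\tau(\underline u)\\ L_c^n(\underline c)&L_c^n(\underline u)\end{pmatrix}=\begin{pmatrix}c&c\\ c&c\circ u\end{pmatrix}\in M(F).$$
Hence
$$c\circ u=c\quad\text{for all }u\in F.\tag{4}$$

Suppose that $\circ$ is not a projection, so that it generates $C$. By (4) and Lemma 1 for $(F,\circ)$, the set $F\setminus\{c\}$ is closed under $\circ$. It is thus a proper subalgebra, which forces $c\in\{x,y\}$. Then (4) gives $x\circ y=x$ or $y\circ x=y$. Either way $\circ$ is the first projection on $A$, contradicting (P).

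So $\circ$ is a projection, and by (4) it is the first. Let $k$ be least such that $L_x^k(y)=x$ holds in $C$. Then $k\ge2$, so $x*y=L_x^{k-1}(y)$ satisfies
$$x*(x*y)=L_x^{2k-2}(y)=x.$$
This identity shows that $*$ is not the second projection. By the choice of $k$ it is not the first. So $*$ generates $C$, contrary to hypothesis. ∎

At this point one could finish the binary case by quoting Kearnes [5]. Instead we use the classical linearization of medial groupoids, which goes back to Toyoda [13] (see also [4]). The first step, that abelian idempotent groupoids are medial, is from [5].

**Lemma 7.** *Suppose that $C$ has a binary generator and a cancellative abelian representation $B$ with $|B|\ge2$. Then $C$ contains a Mal'cev operation.*

*Proof.* The matrix
$$\begin{pmatrix}(y\underline y)(\underline zz)&(y\underline z)(\underline yz)\\ (x\underline y)(\underline zw)&(x\underline z)(\underline yw)\end{pmatrix}$$
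has constant top row, so $B$ is medial. Fix $0\in B$ and put $Lu=0u$ and $Ru=u0$. By mediality, idempotence and cancellation, $L$ and $R$ are commuting injective endomorphisms fixing $0$.

Let $D$ be the direct limit of $B\xrightarrow{LR}B\xrightarrow{LR}\cdots$. It is the union of a chain of copies $B_0\subseteq B_1\subseteq\cdots$ of $B$, with a common $0$ and with $B_i=LR(B_{i+1})$. So $D$ is a cancellative medial representation on which $L$ and $R$ are automorphisms. Define
$$u+v=(R^{-1}u)(L^{-1}v).$$
This operation is cancellative and has $0$ as a neutral element. It is medial because $L$ and $R$ are commuting automorphisms of the medial groupoid $D$. Thus $(D,+)$ is a cancellative commutative monoid with automorphisms $L,R$, and $uv=Ru+Lv$.

Extend $L$ and $R$ to the group of differences $G\neq0$ of $(D,+)$, and give $G$ the operation $(u,v)\mapsto Ru+Lv$. Subtraction is a surjective groupoid homomorphism $D^2\to G$, so $G$ is a representation. Idempotence gives $R+L=1$.

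Now $G$ is a module over the commutative ring $\Lambda=\mathbb Z[L^{\pm1},R^{\pm1}]\subseteq\operatorname{End}(G,+)$. A nonzero cyclic submodule has a quotient $K=\Lambda/\mathfrak m$ with $\mathfrak m$ a maximal ideal. This field is finitely generated as a ring, so it is finite. As a quotient of a submodule it is also a representation, with operation $\rho u+\lambda v$, where $\rho+\lambda=1$ and $\rho\lambda\ne0$. In particular, it is nontrivial.

Put $k=|K|-2$. In $K$, the groupoid terms $xy^k$ and $L_y^k(z)$ take the values $y+\rho^{-1}(x-y)$ and $y+\lambda^{-1}(z-y)$. Hence the groupoid term
$$m(x,y,z)=(xy^k)\,L_y^k(z)$$
takes the value $x-y+z$. The Mal'cev identities hold in $K$, and therefore in $C$ by (P). ∎

## 5. Proof of the Theorem

Let $A$ be a nontrivial weakly abelian representation of $C$.

If $C$ is not idempotent, it is generated by a unary non-projection. Every operation then depends on at most one variable, so all representations are abelian and (a)–(c) hold.

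Let $C$ be idempotent. Each of Lemmas 3, 4 and 5 yields (a)–(c), so it suffices to show that one of them applies.

*Suppose that $C$ contains a binary non-projection*, and that neither Lemma 3 nor Lemma 4 applies. After replacing the generator $xy$ by $yx$ if necessary, $\mathbf 2_r$ is not a representation. Lemmas 6 and 7 then give a Mal'cev operation, so Lemma 5 applies.

*Suppose that all binary members of $C$ are projections.* Take an $n$-ary non-projection $t$. Let $t_i(x,y)$ be $t$ with $y$ in position $i$ and $x$ elsewhere. Each $t_i$ equals $x$ or $y$. If $t_i=t_j=y$ for some $i\ne j$, put $x$ in position $i$, $z$ in position $j$, and $y$ elsewhere. This gives a Mal'cev operation, so Lemma 5 applies.

Otherwise we may assume that $t_i=x$ for all $i\ge2$. We show by induction on $k$ that, in $A$,
$$t(a_1,\dots,a_k,a_1,\dots,a_1)=a_1.$$
For $k=1$ this is idempotence. For the inductive step, form a matrix as follows. The rows fill positions $2,\dots,k$ with $(a_1,\dots,a_1)$ or $(a_2,\dots,a_k)$. The columns fill position $k+1$ with $a_1$ or $a_{k+1}$. All other positions hold $a_1$. Three entries equal $a_1$, by idempotence, by $t_{k+1}=x$ and by induction. So the fourth does too.

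Thus $t$ is a projection on $A$, contradicting (P). ∎

Waldhauser's result on rectangular representations also follows. An algebra $G$ is *rectangular* if every matrix in $M(G)$ with equal diagonal entries is constant. It is *strongly abelian* if it is rectangular and abelian.

**Corollary** ([14, Theorem 5.4]). *A minimal clone with a nontrivial rectangular representation is unary or is the clone of a rectangular band. All its representations are strongly abelian.*

*Proof.* Rectangular algebras are weakly abelian, so the proof above applies. In the affine and $p$-cyclic cases, respectively, the matrices
$$\begin{pmatrix}m(a,\underline a,a)&m(a,\underline b,a)\\ m(b,\underline a,a)&m(b,\underline b,a)\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}ab\underline a&ab\underline b\\ aa\underline a&aa\underline b\end{pmatrix}$$
have equal diagonal entries. Rectangularity would force $a=b$, respectively $ab=a$, for all $a,b$, making the representation trivial.

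In the unary case every matrix has equal rows or equal columns, so every representation is strongly abelian. The same holds for trivial groupoids, and hence for rectangular bands, which embed in products of trivial groupoids. ∎
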